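\documentclass[reqno]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsthm,mathtools,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\tr}{trace}

\title[Inverse of a Non-Negative Matrix When No S-Matrix Exists]{On the Smallest Inverse of a Non-Negative Matrix When No S-Matrix Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A60, 05B20, 62K05.}
\keywords{Frobenius norm, non-negative matrix, S-matrix, Barba matrix.}

\begin{document}

\begin{abstract}
We prove that a non-singular $n\times n$ matrix $A$ with entries in $[0,1]$ satisfies $\|A^{-1}\|_F^2>4-6/n$ whenever $n\not\equiv3\pmod 4$. The recently proved S-matrix conjecture gives $4-8/n+O(n^{-2})$, and our constant $6$ is best possible. For large $n$ we refine this to an exact bound and characterize equality. This determines the minimum of $\|A^{-1}\|_F$, and the matrices attaining it, in infinitely many even dimensions.
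\end{abstract}

\maketitle

\section{Introduction}

For $A\in\mathbb R^{n\times n}$, write $\|A\|_F=\tr(A^TA)^{1/2}$ and $\|A\|_{\max}=\max_{i,j}|A_{ij}|$, and let $\one$ be the all-ones vector. The S-matrix conjecture, now a theorem, states that every non-negative, non-singular $A$ satisfies
\begin{equation}\label{eq:S}
\|A^{-1}\|_F^2\ge\frac{4n^2}{(n+1)^2}\|A\|_{\max}^{-2}.
\end{equation}
Equality holds exactly for positive multiples of S-matrices, the $\{0,1\}$-matrices with $AA^T=\frac{n+1}4(I+\one\one^T)$. For $n>1$ these can exist only if $n\equiv3\pmod4$, so \eqref{eq:S} does not give the minimum in any other dimension $n>1$.

In even dimensions there is a substitute for S-matrices. Let $t_0=\sqrt{2n+1}$. For $n\ge2$, call $A\in\{0,1\}^{n\times n}$ a \emph{Barba core} if
\[AA^T=\tfrac n4(I+\one\one^T)+uu^T\]
for some $u\in\{0,1\}^n$ with exactly $(n+1-t_0)/2$ ones. This requires $4\mid n$. The name refers to the $\pm1$ matrices attaining Barba's determinant bound \cite{barba}, from which the examples below are built. Define
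\[\mu_n=\frac{8(n-1)}{2n+1}+\frac4{n^2}\Big(1-\frac1{\sqrt{2n+1}}\Big)^2=4-\frac6n+\frac7{n^2}+O(n^{-5/2}).\]

\begin{proposition}\label{prop:core}
Every $n\times n$ Barba core has $\|A^{-1}\|_F^2=\mu_n$. Barba cores exist whenever $n=2q(q+1)$ for an odd prime power $q$.
\end{proposition}

\begin{proof}
Let $N=n+1$ and $W=(I+\one\one^T)^{-1}=I-\one\one^T/N$. If $u\in\{0,1\}^n$ has $(N-t)/2$ ones, then $4u^TWu=N-t^2/N$ and $4u^TW^2u=N-t^2/N-(1-t/N)^2$. By the Sherman--Morrison formula,
\begin{equation}\label{eq:phi}
\tr\big(I+\one\one^T+\tfrac4nuu^T\big)^{-1}=n-2+\phi(t),\qquad \phi(t)=\frac1N+\frac{n+(1-t/N)^2}{2n+1-t^2/N}.
\end{equation}
At $t=t_0$ we have $\phi(t_0)=\frac1n+\frac{N^2-2t_0}{n(2n+1)}=\frac n4\mu_n-n+2$, which proves the first claim.

Brouwer \cite{brouwer} constructed a symmetric $2$-$(2q^2+2q+1,\,q^2,\,q(q-1)/2)$ design for every odd prime power $q$. Index its incidence matrix $D$ by $0,\dots,n$ so that $D_{00}=0$, and let $M_{ij}=1-2D_{ij}$. Then $MM^T=nI+\one\one^T$. It follows that $A_{ij}=(1-M_{i0}M_{0j}M_{ij})/2$, $1\le i,j\le n$, defines a Barba core, with $u_i=D_{i0}$.
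\end{proof}

We show that these matrices are optimal for large $n$.

\begin{theorem}[Main Result]\label{thm:main}
Let $n\not\equiv3\pmod4$, and let $A$ be an $n\times n$ non-negative, non-singular matrix.
\begin{enumerate}
\item For every such $n$,
\[\|A^{-1}\|_F^2>\Big(4-\frac6n\Big)\|A\|_{\max}^{-2}.\]
\item There is an absolute constant $n_0$ such that, if $n\ge n_0$, then
\[\|A^{-1}\|_F^2\ge\mu_n\|A\|_{\max}^{-2},\]
with equality if and only if $A$ is a positive multiple of a Barba core.
\end{enumerate}
\end{theorem}

Part (1) is stronger than \eqref{eq:S} for all $n\ge5$ to which it applies. By Proposition \ref{prop:core}, the constant $6$ cannot be lowered, and part (2) is attained for infinitely many even $n$. In those dimensions every minimizer over $[0,1]^{n\times n}$ is binary.

Inequality \eqref{eq:S} was conjectured in 1976 by Sloane and Harwit \cite{sloane}, in connection with the design of masks for spectrometers. Cheng \cite{cheng87} proved it for odd $n$, and Drnov\v sek \cite{drnovsek} simplified the proof. Frankel and Urschel \cite{frankel} proved it for all $n\ge1000$ by rounding a hypothetical counterexample to a binary matrix. In 2026, Zhang \cite{zhang} proved it in all dimensions, and Li \cite{li} gave an independent proof for even $n$. As Zhang points out, this determines neither the optimal value when no S-matrix exists nor how binary and fractional matrices then compare. For the signed problem, the optimality of designs with Gram matrix $nI+\one\one^T$ among those with entries in $\{0,\pm1\}$ goes back to Cheng \cite{cheng80}.

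The argument has two stages. In Section \ref{sec:2}, we bound $\|A^{-1}\|_F$ from below by a quadratic function of a Gram matrix (Lemmas \ref{lm:spec} and \ref{lm:scalar}), and estimate this function by random rounding and congruences modulo $4$ (Lemma \ref{lm:round}). This proves part (1). Splitting off the all-ones direction and combining parity with a second moment bound are also ingredients of \cite{zhang}, and the congruences are classical in the maximal determinant problem (see \cite{survey}). To reach the sharp constant, we use the rows and the columns of $A$ together. In Section \ref{sec:3}, we follow the strategy of \cite{frankel} and show that a nearly optimal matrix is rigid. Three successively finer estimates (Lemmas \ref{lm:one}, \ref{lm:two}, and \ref{lm:three}) force it to be a Barba core. We have not computed $n_0$, and we do not determine the minimum when no Barba core exists. In particular, the best coefficient of $1/n$ within each of the classes $n\equiv1,2\pmod4$ remains open.

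\section{Properties of matrices with a small inverse}\label{sec:2}

By scaling, we assume from now on that $A\in[0,1]^{n\times n}$ is non-singular and $n\ge2$. We write $\|\cdot\|$ for the Euclidean and operator norms. Let
\begin{gather*}
e=\one/\sqrt n,\qquad P=I-ee^T,\qquad X=2A-\one\one^T,\\
T=X/\sqrt n,\qquad K=TT^T-P,\qquad G=I+PKP.
\end{gather*}
The entries of $X$ lie in $[-1,1]$. We measure their distance from $\pm1$ by
\[d_i=\sum_{j}(1-X_{ij}^2),\qquad \delta=\frac1n\sum_id_i.\]
We also put
\[\kappa=e^TKe=\|T^Te\|^2,\qquad b=PKe,\qquad k=\|PKP\|_F,\qquad r=PTe.\]
Then $\tr K=1-\delta$, $\|Ke\|^2=\|b\|^2+\kappa^2$, and $\|K\|_F^2=k^2+2\|b\|^2+\kappa^2$. Finally, let
\[c(A)=\frac n4\|A^{-1}\|_F^2-n+2\qquad\text{and}\qquad f(x)=\frac{x^2}{1+x}.\]
The two inequalities of Theorem \ref{thm:main} read $c(A)>\frac12$ and $c(A)\ge\phi(t_0)$.

We begin with an exact formula for $c(A)$. Let $B=2A/\sqrt n=T+\sqrt n\,ee^T$. The matrix $PB=PT$ has rank $n-1$. Let $\nu$ be a unit vector in its kernel, and put $z=B^{-T}\nu$ and $z_0=e^Tz$. Since $B\nu$ is a multiple of $e$, the matrix $(I-\nu\nu^T)B^{-1}$ is the pseudoinverse of $PT$. As $PTT^TP=P+PKP$, this gives
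\[\|B^{-1}\|_F^2=\sum_{i=1}^{n-1}\frac1{1+x_i}+\|z\|^2,\]
where $x_i\in(-1,k]$ are the eigenvalues of $PKP$ on $e^\perp$. Using $(1+x)^{-1}=1-x+f(x)$, $\sum x_i=1-\delta-\kappa$, and $\sum x_i^2=k^2$, we obtain
\begin{equation}\label{eq:c}
c(A)=\delta+\kappa+\sum_if(x_i)+\|z\|^2\ge\delta+\kappa+f(k)+\|z\|^2.
\end{equation}
Applying $PT$ to $B^Tz=\nu$ also gives
\begin{equation}\label{eq:z}
GPz=-z_0(b+\sqrt n\,r).
\end{equation}
Since $c(A)=c(A^T)$, the hypothesis of the next lemma can always be arranged.

\begin{lemma}\label{lm:spec}
Suppose that $\|Te\|\ge\|T^Te\|$. Let $\lambda=1+k$, $\beta=\|b\|^2/\lambda$, and $\theta=\frac12z_0^2+\|Pz\|^2$. Then $\kappa=\beta+s^2$ for some $s\ge0$, and
\begin{gather}
c(A)\ge\delta+\kappa+f(k)+\theta+\frac1{2(\sqrt n+s)^2},\label{eq:spec1}\\
\beta\le\lambda\theta\big((\sqrt\lambda+s)^2+2\beta\big).\label{eq:spec2}
\end{gather}
\end{lemma}

\begin{proof}
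Let $\alpha=e^T\nu$, and write $T\nu=\tau e$, so that $\tau=\nu^TT^Te$. We have $\|PT\|^2\le\|G\|\le\lambda$ and $b=PT(T^Te-\tau\nu)$. Hence $\|b\|^2\le\lambda(\kappa-\tau^2)$, so $s$ exists and $|\tau|\le s$. Next, $1=z^TB\nu=z_0(\tau+\sqrt n\,\alpha)$, and so
\begin{equation}\label{eq:z0}
z_0^2\ge(\sqrt n+s)^{-2}.
\end{equation}
With \eqref{eq:c}, this proves \eqref{eq:spec1}. So far we have not used the hypothesis.

Let $r'=PT^Te$. The hypothesis says that $\|r'\|\le\|r\|$. If $r=0$, then $r'=0$ and $b=0$, and \eqref{eq:spec2} is trivial. Assume $r\ne0$. We have
\[\alpha b-\tau r=PT\big(\alpha r'-(\nu^Tr')e\big),\qquad \|\alpha r'-(\nu^Tr')e\|\le\|r'\|.\]
Therefore $\|\alpha b-\tau r\|\le\sqrt\lambda\|r\|$ and $|\alpha|\|b\|\le(\sqrt\lambda+s)\|r\|$. Multiplying \eqref{eq:z} by $\alpha$ and using $\sqrt n\,\alpha z_0=1-\tau z_0$ gives
\[-r=z_0(\alpha b-\tau r)+\alpha GPz.\]
Taking norms and multiplying by $\|b\|/\|r\|$, we find
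\[\|b\|\le\sqrt\lambda\,\|b\|\,|z_0|+\lambda(\sqrt\lambda+s)\|Pz\|.\]
By Cauchy--Schwarz, $\|b\|^2\le\theta\big(2\lambda\|b\|^2+\lambda^2(\sqrt\lambda+s)^2\big)$, which is \eqref{eq:spec2}.
\end{proof}

We compare $c(A)$ with the quantity
\begin{equation}\label{eq:F}
F=\|K\|_F^2-\tfrac23\big(\|Ke\|^2-\kappa\big)=k^2+\tfrac43\lambda\beta+\tfrac13\kappa^2+\tfrac23\kappa .
\end{equation}
The comparison is stated for real numbers, so that it also applies to limits.

\begin{lemma}\label{lm:scalar}
Let $k,\beta,s,\theta\ge0$, $\lambda=1+k$, and $\kappa=\beta+s^2$, and let $F$ be the last expression in \eqref{eq:F}. Suppose that \eqref{eq:spec2} holds and that $c_0:=\kappa+f(k)+\theta\le\frac12$. Then
\[\lambda\beta+\kappa^2\le2\kappa-s^2\qquad\text{and}\qquad F\le2c_0.\]
If $F=2c_0$, then $\kappa=\theta=0$ and $k\in\{0,1\}$.
\end{lemma}

\begin{proof}
We have $k\le1$. Put $g=1-k$ and $\eta=\frac12-f(k)=\frac{g(1+2k)}{2\lambda}$, so that
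\[\kappa+\theta\le\eta\le\tfrac34g.\]
In particular $\lambda+\kappa\le2$, and $\lambda\beta+\kappa^2=\kappa(\lambda+\kappa)-\lambda s^2\le2\kappa-s^2$.

Let $\psi=\theta+s^2/2$. By Cauchy--Schwarz, $\theta(\sqrt\lambda+s)^2\le\psi(\lambda+2\theta)$, so \eqref{eq:spec2} gives
\[\beta\le\lambda(\lambda+2\theta+2\beta)\psi\le\lambda(\lambda+2\eta)\psi=(4-g-g^2)\psi\le(4-g)\psi.\]
Let $\gamma=2k^2/(1+2k)$. Then $2f(k)-k^2=\gamma\eta$, and $\gamma\ge\frac23-\frac89g$ by convexity in $k$. Also $\kappa^2=\beta^2+s^2(\kappa+\beta)\le\frac34g\beta+s^2$. Therefore
\begin{align*}
2c_0-F&=\gamma\eta+2\theta+\tfrac43s^2-\tfrac43k\beta-\tfrac13\kappa^2\\
&\ge\gamma(\eta-\kappa-\theta)+(2+\gamma)\psi-\big(\tfrac43k-\gamma+\tfrac14g\big)\beta\\
&\ge\gamma(\eta-\kappa-\theta)+\Big[\tfrac83-\tfrac89g-\big(\tfrac23-\tfrac7{36}g\big)(4-g)\Big]\psi\\
&\ge\gamma(\eta-\kappa-\theta)+\tfrac13g\psi\ \ge\ 0.
\end{align*}
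Equality requires $g=0$ or $\psi=0$. Either forces $\kappa=\theta=0$, and then $\gamma\eta=0$ gives $k\in\{0,1\}$.
\end{proof}

Next we use the fact that the entries of $X$ lie in $[-1,1]$. Let
\[\omega=\|K\|_F^2+2\delta-1,\]
and let $\rho(x)$ be the distance from $x$ to $4\mathbb Z$.

\begin{lemma}\label{lm:round}
There is a number $p\ge\big(\frac1n\sum_i\prod_jX_{ij}\big)^2$ for which the following hold.
\begin{enumerate}
\item If $n$ is even, then $\omega\ge0$. If $n\equiv1\pmod4$, then $\omega\ge1-\frac3n$.
\item If $n\equiv0\pmod4$, then
\[\omega\ge2p-2\kappa-\tfrac{2\delta}n\qquad\text{and}\qquad\omega\ge\|Ke\|^2-p-\tfrac1n\|Ke\|^2.\]
\item If $n\equiv2\pmod4$, then
\[\omega\ge2p+2\kappa-\tfrac4n\qquad\text{and}\qquad\omega\ge\|Ke\|^2-p-\tfrac1n\big(4\kappa+\|Ke\|^2\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde X$ be a random $\pm1$ matrix with independent entries and mean $X$. Put $\pi_i=\prod_j\tilde X_{ij}$, $\bar\pi=\frac1n\sum_i\pi_i$, and $p=\mathbb E\bar\pi^2\ge(\mathbb E\bar\pi)^2$. Rows $i$ and $j$ differ in an even number of places exactly when $\pi_i=\pi_j$, so
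\begin{equation}\label{eq:mod}
(\tilde X\tilde X^T)_{ij}+1\equiv n+\pi_i\pi_j\pmod4.
\end{equation}
For $i\ne j$, the left side has mean $nK_{ij}$ and variance $\sum_l(1-X_{il}^2X_{jl}^2)\le d_i+d_j$. Hence, for any real numbers $a_1,\dots,a_n$,
\[(nK_{ij}-a_i)^2+d_i+d_j\ge\mathbb E\,\rho(a_i-n-\pi_i\pi_j)^2\qquad(i\ne j).\]
Since $nK_{ii}=1-d_i$, summing gives
\begin{equation}\label{eq:master}
\frac1{n^2}\sum_{i,j}(nK_{ij}-a_i)^2+2\delta\ge\frac1{n^2}\sum_{i,j}\mathbb E\,\rho(a_i-n-\pi_i\pi_j)^2-\frac1{n^2}\sum_iE_i,
\end{equation}
where $E_i=\rho(a_i-n-1)^2-(1-d_i-a_i)^2-2d_i$. Denote the first term on the right by $L$. We make three choices of the $a_i$.

First let $a_i=0$, so that the left side of \eqref{eq:master} is $\omega+1$. For even $n$ we have $L=1$ and $E_i\le0$. For $n\equiv1$ we have $L=2+2p$ and $E_i\le3$. This proves (1).

Next let $a_i=-1$ if $n\equiv0$, and $a_i=1$ if $n\equiv2$. In both cases $L=2+2p$. The left side is $\omega+2+2\kappa$ with $E_i\le2d_i$ in the first case, and $\omega+2-2\kappa$ with $E_i\le4$ in the second. This gives the first inequalities in (2) and (3).

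Finally let $a_i=(K\one)_i$. These numbers have mean $\kappa$ and mean square $\|Ke\|^2$, and the left side is $\omega+1-\|Ke\|^2$. For fixed $i$, the product $\pi_i\pi_j$ takes its two values with frequencies $(1\pm\bar\pi)/2$. Since $\rho(x-1)+\rho(x+1)=2$, Cauchy--Schwarz gives $L\ge\mathbb E(1-\bar\pi^2)=1-p$. If $n\equiv0$, then $\rho(a_i-n-1)\le|1-a_i|$, so $E_i\le-2a_id_i-d_i^2\le a_i^2$. If $n\equiv2$, then $\rho(a_i-n-1)\le|1+a_i|$, so $E_i\le4a_i+a_i^2$. This gives the remaining inequalities.
\end{proof}

Note that $F+2\delta-1=\omega-\frac23(\|Ke\|^2-\kappa)$. Averaging the two inequalities in (2), or in (3), with weights $\frac13$ and $\frac23$ eliminates $p$:
\begin{equation}\label{eq:Flow}
F+2\delta-1\ge\begin{cases}-\frac2{3n}\big(\delta+\|Ke\|^2\big),&n\equiv0\pmod4,\\[2pt] \frac43\kappa-\frac1{3n}\big(4+8\kappa+2\|Ke\|^2\big),&n\equiv2\pmod4.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
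The case $n=1$ is trivial, and for $n=2$ we have $\|A^{-1}\|_F\ge2/\|A\|_F>1$. Let $n\ge4$, and suppose that $c(A)\le\frac12$. We may assume $\|Te\|\ge\|T^Te\|$. Lemmas \ref{lm:spec} and \ref{lm:scalar} give $\delta+\kappa\le\frac12$, $\|Ke\|^2\le2\kappa-s^2$, and
\begin{equation}\label{eq:contra}
F+2\delta-1\le-\frac1{(\sqrt n+s)^2}\le-\frac{1-s^2}{n+1}<-\frac{2(1-s^2)}{3n}.
\end{equation}
Here we used $(\sqrt n+s)^2\le(n+1)(1+s^2)$ and $s^2\le\frac12$.

If $n\equiv0$, this contradicts \eqref{eq:Flow}, because $\delta+\|Ke\|^2\le1-s^2$. If $n\equiv1$, then $F+2\delta-1\ge1-\frac3n-\frac23\kappa>0$, which also contradicts \eqref{eq:contra}. If $n\equiv2$, then $n\ge6$, and \eqref{eq:Flow} gives $F+2\delta-1\ge\frac23\kappa-\frac4{3n}$. From $\omega\ge0$ we also have $F+2\delta-1\ge-\frac23(\kappa-s^2)$. The average of these two lower bounds is $\frac13s^2-\frac2{3n}$, and again \eqref{eq:contra} fails.
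\end{proof}

\section{A proof of the exact bound for large $n$}\label{sec:3}

Suppose that Theorem \ref{thm:main}(2) is false. By Proposition \ref{prop:core}, there is then a sequence of non-singular matrices $A\in[0,1]^{n\times n}$, with $n\to\infty$ and $n\not\equiv3\pmod4$, none of which is a Barba core, such that
\begin{equation}\label{eq:hyp}
c(A)\le\phi(t_0)=\frac12+\frac7{4n}+O(n^{-3/2}).
\end{equation}
Asymptotic notation refers to this sequence, and we pass to subsequences freely. The symbol $o(x)$ denotes $x$ times a quantity tending to zero, so it vanishes when $x=0$. A prime marks a quantity computed from $A^T$. Note that $\delta'=\delta$.

Let $S$ be the $\pm1$ matrix of signs of $X$, with zeros rounded arbitrarily. Define
\[v_i=\frac1{\sqrt n}\prod_jS_{ij},\qquad m=e^Tv,\qquad R=K-vv^T,\qquad\Delta=\delta+\|R\|_F^2.\]
Thus $v$ is a unit vector. We will use the elementary inequality
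\begin{equation}\label{eq:elem}
|x|\le\tfrac14x^2+\rho(x)\qquad(x\in\mathbb R).
\end{equation}

\begin{lemma}\label{lm:one}
Along a subsequence, $4\mid n$ and the following hold for both $A$ and $A^T$. The quantities $\kappa$, $m$, and $\Delta$ tend to zero, and
\begin{equation}\label{eq:l1}
\frac1n\sum_{i,j}|R_{ij}|=O(\Delta),\qquad\Delta=O(\omega+\delta),\qquad\omega=O(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
The statement is symmetric in $A$ and $A^T$, so assume $\|Te\|\ge\|T^Te\|$. By \eqref{eq:spec1}, we may assume that $\delta,k,\beta,s,\theta$ converge. Their limits satisfy the hypotheses of Lemma \ref{lm:scalar}, so in the limit $F\le2c_0\le1-2\delta$ and $\|Ke\|^2-\kappa\le\frac12$. Along a subsequence with $n\equiv1$, Lemma \ref{lm:round}(1) would give $F+2\delta\ge\frac53$ in the limit. So we may take $n$ even, and then \eqref{eq:Flow} forces $F=2c_0=1-2\delta$ in the limit. Hence $\kappa,\theta,\omega\to0$, and $(k,\delta)$ tends to $(1,0)$ or $(0,\frac12)$.

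By \eqref{eq:z} and \eqref{eq:z0}, $\|r\|\to0$. Thus $\kappa'=\|Te\|^2\le\|r\|^2+\kappa\to0$. Since $\|K\|_F^2=\|TT^T-I\|_F^2+2\kappa-1$, also $\omega'=\omega+2(\kappa'-\kappa)\to0$. The rest of the proof applies equally to $A$ and $A^T$.

Let $\ell_i=\sum_j(1-|X_{ij}|)$, so that $d_i\ge\max(\ell_i,\,2\ell_i-\ell_i^2)$, and let $\chi=(-1)^{n/2}$. Applying \eqref{eq:mod} to $S$ gives
\begin{equation}\label{eq:near}
\rho(nK_{ij}-\chi nv_iv_j)\le\ell_i+\ell_j\le d_i+d_j
\end{equation}
for $i\ne j$. This also holds for $i=j$ when $\chi=1$.

Suppose that $\delta\to\frac12$, so that $\|K\|_F\to0$. At least $(\frac14-o(1))n$ rows have $d_i\le\frac23$, and these have $\ell_i\le1-1/\sqrt3<0.43$. For any two of them, $nK_{ij}$ is within $0.86$ of an odd integer. This contradicts $\|K\|_F\to0$. Hence $\delta\to0$.

Put $R_\chi=K-\chi vv^T$. By \eqref{eq:elem} and \eqref{eq:near},
\[|v^TR_\chi v|\le\frac1n\sum_{i,j}|(R_\chi)_{ij}|\le\frac14\|R_\chi\|_F^2+2\delta+\frac{1-\chi}n.\]
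Since
\begin{equation}\label{eq:omega}
\omega=\|R_\chi\|_F^2+2\chi v^TR_\chi v+2\delta,
\end{equation}
we get $\|R_\chi\|_F^2\le2\omega+4\delta+4(1-\chi)/n\to0$. Now $\|Ke\|\to0$, so $PKP=\chi vv^T+o(1)$ in operator norm. If $\chi=-1$, then some $x_i$ tends to $-1$, and $c(A)\to\infty$ by \eqref{eq:c}. Therefore $\chi=1$ and $R_\chi=R$, and the last two displays give \eqref{eq:l1}. Finally, $m^2=\kappa-e^TRe\to0$.
\end{proof}

All entries of $e$ and $v$ are $\pm n^{-1/2}$. So, by \eqref{eq:l1},
\begin{equation}\label{eq:bil}
e^TRe,\quad e^TRv,\quad v^TRv\quad\text{are all }O(\Delta).
\end{equation}
Also $|\prod_jX_{ij}-\prod_jS_{ij}|\le d_i$, so $p\ge m^2-2|m|\delta$. Lemma \ref{lm:round}(2) then gives
\begin{equation}\label{eq:par}
\omega\ge2(m^2-\kappa)+o(\delta)=-2e^TRe+o(\delta).
\end{equation}

\begin{lemma}\label{lm:two}
We have $n\Delta\to0$ and $nm^2\to2$. After possibly replacing $v$ by $-v$, we can write $Xe=\varepsilon e-v+h$, where $\varepsilon\in\{\pm1\}$, $\|h\|\to0$, and
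\begin{equation}\label{eq:h}
\max\big(|e^Th|,|v^Th|\big)\le\tfrac14\|h\|^2+\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\frac1n+\Delta+\Delta'+\kappa+\kappa'$, which tends to zero. Each of $\|b\|^2$, $\|r\|^2$, $m^2$, and $\omega$ is $O(\xi)$. We have $k^2=1+\omega-2\delta-2\|b\|^2-\kappa^2$ and $f(k)=\frac12+\frac38(k^2-1)+o(\xi)$. So \eqref{eq:c}, \eqref{eq:z}, and \eqref{eq:z0} give
\begin{align}
c(A)&\ge\tfrac12+\tfrac14\delta+\tfrac38\omega+\kappa-\tfrac34\|b\|^2+\|z\|^2+o(\xi),\label{eq:first}\\
\|z\|^2&\ge\tfrac1n+\|G^{-1}r\|^2+o(\xi),\label{eq:zlow}
\end{align}
and likewise for $A^T$.

We offset the negative term in \eqref{eq:first} using $z'$. Let $Y=PTP$. Then
\[G=ee^T+YY^T+rr^T,\qquad G'=ee^T+Y^TY+r'r'^T,\qquad b=Yr'+(e^TTe)r.\]
By Lemma \ref{lm:one}, $G=I+vv^T+o(1)$, $G'=I+v'v'^T+o(1)$, and $GY-YG'=o(1)$ in operator norm. Hence $YG'^{-1}r'=G^{-1}b+o(\sqrt\xi)$. Since $\|G^{-1/2}Y\|\le1$,
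\[\|G'^{-1}r'\|^2\ge b^TG^{-3}b+o(\xi)=\|b\|^2-\tfrac78(v^Tb)^2+o(\xi).\]
From $b=mPv+PRe$ and \eqref{eq:bil} we get $\|b\|^2\ge(v^Tb)^2=m^2+o(\xi)$. With \eqref{eq:par}, this shows
\[\|z'\|^2-\tfrac34\|b\|^2\ge\tfrac1n-\tfrac58m^2+o(\xi)\ge\tfrac1n-\tfrac58\kappa-\tfrac5{16}\omega+o(\xi).\]
The same holds with $A$ and $A^T$ exchanged. Adding \eqref{eq:first} for $A$ and for $A^T$, and using \eqref{eq:hyp}, we obtain
\begin{equation}\label{eq:sum}
\tfrac12\delta+\tfrac1{16}(\omega+\omega')+\tfrac38(\kappa+\kappa')\le\tfrac3{2n}+o(\xi).
\end{equation}
All terms on the left are non-negative, so $\xi=O(1/n)$ by \eqref{eq:l1}.

The row sum $(X\one)_i$ is within $d_i$ of $(S\one)_i$, and $(S\one)_i\equiv1-\sqrt n\,v_i\pmod4$. For the $n(1-m)/2$ rows with $v_i<0$, we therefore have $(X\one)_i^2\ge4-4d_i$. Hence $n\kappa'=\|Xe\|^2\ge2-o(1)$, and similarly $n\kappa\ge2-o(1)$. Now \eqref{eq:sum} forces $n\kappa,n\kappa'\to2$ and $n\delta,n\omega\to0$. It follows that $n\Delta\to0$, $nm^2\to2$, and $n\|b\|^2\to2$.

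Substituting these limits into \eqref{eq:first} and \eqref{eq:zlow} gives $n\|G^{-1}r\|^2\le\frac14+o(1)$. Thus $\|PXe\|^2=n\|r\|^2\le1+o(1)$. As $\|Xe\|^2\to2$, we get $|e^TXe|\ge1-o(1)$. If $\varepsilon$ is the sign of $e^TXe$, then $\|Xe-\varepsilon e\|^2\le1+o(1)$.

Replace $v$ by $\varepsilon v$, and $m$ by $\varepsilon m$. This leaves $R$ unchanged, and now $(S\one)_i\equiv\varepsilon-\sqrt n\,v_i\pmod4$. So $h=Xe-\varepsilon e+v$ satisfies $\rho(\sqrt n\,h_i)\le d_i$, and \eqref{eq:h} follows from \eqref{eq:elem}. Finally,
\[1+o(1)\ge\|h-v\|^2\ge1+\tfrac12\|h\|^2-2\delta,\]
so $\|h\|\to0$.
\end{proof}

\begin{lemma}\label{lm:three}
For all large $n$ in the subsequence, $A$ is a Barba core.
\end{lemma}

\begin{proof}
Let $\Lambda=\Delta+\|h\|^2/n$ and $t=1+nm$. Expanding $\Gamma=\frac4nAA^T$ gives $\Gamma=\Gamma_0+H$, where
\[\Gamma_0=I+(n-2+2\varepsilon)ee^T+(e-v)(e-v)^T,\qquad H=R+he^T+eh^T.\]
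The vector $u=\frac{\sqrt n}2(e-v)\in\{0,1\}^n$ has $(n+1-t)/2$ ones. By \eqref{eq:phi}, $\tr\Gamma_0^{-1}\ge n-2+\phi(t)$, with equality if $\varepsilon=1$. We estimate the last two terms of the identity
\begin{equation}\label{eq:res}
\tr\Gamma^{-1}=\tr\Gamma_0^{-1}-\tr(\Gamma_0^{-2}H)+\tr(\Gamma_0^{-1}H\Gamma^{-1}H\Gamma_0^{-1}).
\end{equation}

Let $V=\operatorname{span}(e,v)$, and let $Q$ be the orthogonal projection onto $V^\perp$, where $\Gamma_0$ acts as the identity. On $V$, in the orthonormal basis $e$, $(v-me)/\sqrt{1-m^2}$,
\[\Gamma_0=\begin{bmatrix}n+O(1)&-1+o(1)\\-1+o(1)&2+o(1)\end{bmatrix},\qquad\Gamma_0^{-2}=\begin{bmatrix}O(n^{-2})&\frac{1+o(1)}{4n}\\[2pt]\frac{1+o(1)}{4n}&\frac14+o(1)\end{bmatrix}.\]
Using $\tr R=-\delta$, \eqref{eq:bil}, and \eqref{eq:h}, we get
\[-\tr(\Gamma_0^{-2}H)=\delta+e^TRe+\tfrac34v^TRv-\tfrac1{2n}v^Th+o(\Lambda).\]

Since $\|H\|\to0$ and $\Gamma_0\succeq I$, we have $\Gamma^{-1}\succeq(1-o(1))\Gamma_0^{-1}$. Moreover $\Gamma_0^{-2}\succeq Q$ and, by Cauchy--Schwarz on $V$, $\Gamma_0^{-1}\succeq Q+ee^T/(e^T\Gamma_0e)$. So the last term of \eqref{eq:res} is at least
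\[(1-o(1))\Big(\|QRQ\|_F^2+\tfrac1n\|Qh+QRe\|^2\Big).\]
For $x\in\{e,v\}$, \eqref{eq:l1} and $n\Delta\to0$ give
\[\|Rx\|^2\le\|Rx\|_\infty\|Rx\|_1\le\|R\|_F\cdot O(\sqrt n\,\Delta)=o(\Delta).\]
Also $\|h-Qh\|=O(\|h\|^2+\delta)$ by \eqref{eq:h}. Hence the last term of \eqref{eq:res} is at least $\|R\|_F^2+\frac1n\|h\|^2+o(\Lambda)$.

We add these estimates, eliminate $v^TRv$ by \eqref{eq:omega}, and apply \eqref{eq:par} and \eqref{eq:h}. The result is
\begin{equation}\label{eq:second}
c(A)\ge\phi(t)+\tfrac14e^TRe+\tfrac14\delta+\tfrac58\|R\|_F^2+\tfrac7{8n}\|h\|^2+o(\Lambda).
\end{equation}

It remains to locate $t$, and for this we use the columns. Every column sum $y$ of the random matrix $\tilde X$ is even, so $y^2\ge2\varepsilon y$. Taking expectations and summing over the columns,
\[n^2\kappa+n\delta\ge2\varepsilon\,\one^TX\one=2n(1-\varepsilon m+\varepsilon e^Th).\]
Put $t_1=|nm+\varepsilon|$. Since $\kappa=m^2+e^TRe$, this and \eqref{eq:h} give
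\begin{equation}\label{eq:t1}
\frac{t_1^2-t_0^2}{n^2}\ge-e^TRe-\frac{\|h\|^2}{2n}-\frac{3\delta}n.
\end{equation}
By Lemma \ref{lm:two}, $t_1/t_0\to1$. Differentiating \eqref{eq:phi}, we have
\[\frac{d\phi}{dx}(x)=\frac{x-2+O(n^{-1/2})}{2n^2}\qquad\text{for }|x|\le2\sqrt n.\]
Consequently,
\[\phi(t_1)-\phi(t_0)=\Big(\frac14+o(1)\Big)\frac{t_1^2-t_0^2}{n^2},\qquad\phi(t)-\phi(t_1)=\frac{(t-2)^2-(t_1-2)^2+O(1)}{4n^2}.\]
If $\varepsilon=1$ and $m>0$, then $t=t_1$. In every other case $|t-2|\ge t_1$, and so $\phi(t)>\phi(t_1)$ for large $n$. Combining the first formula with \eqref{eq:hyp}, \eqref{eq:second}, and \eqref{eq:t1}, we arrive at
\[0\ge c(A)-\phi(t_0)\ge\big[\phi(t)-\phi(t_1)\big]+\tfrac14\delta+\tfrac58\|R\|_F^2+\tfrac3{4n}\|h\|^2+o(\Lambda).\]
For large $n$ this forces $\Lambda=0$, $\varepsilon=1$, and $t=t_1$. Thus $A$ is binary, $AA^T=\frac n4(I+\one\one^T)+uu^T$, and $c(A)=\phi(t)$. Finally, \eqref{eq:t1} gives $t\ge t_0$, while $\phi(t)\le\phi(t_0)$ gives $t\le t_0$. So $u$ has $(n+1-t_0)/2$ ones.
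\end{proof}

Lemma \ref{lm:three} contradicts the choice of the sequence. This proves part (2), and with it Theorem \ref{thm:main}.

\end{document}
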